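# Groupwise density, ultrapowers and the cofinality of the symmetric group: all possible values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mildenberger and Shelah constructed a model of $\mathfrak g=\aleph_1<\mathfrak b=\mathrm{cf}(\mathrm{Sym}(\omega))=\aleph_2$. We show that for all uncountable regular $\theta,\kappa,\lambda$ with $\theta\le\min(\kappa,\lambda)$ it is consistent that $\mathfrak g=\theta$, $\mathfrak b=\mathfrak{mcf}=\kappa$ and $\mathrm{cf}(\mathrm{Sym}(\omega))=\lambda$. This determines all possible values of the triple $(\mathfrak g,\mathfrak{mcf},\mathrm{cf}(\mathrm{Sym}(\omega)))$. We also prove in ZFC that $\mathrm{cf}(\mathrm{Sym}(\omega))\le 2^{\mathfrak{mcf}}$.

## 1. Introduction

The cardinal $\mathrm{cf}(\mathrm{Sym}(\omega))$ is the least length of an increasing chain of proper subgroups with union $\mathrm{Sym}(\omega)$. The cardinal $\mathfrak{mcf}$ is the least cofinality of an ultrapower $(\omega,<)^\omega/\mathcal U$ by a nonprincipal ultrafilter on $\omega$.

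A family $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is closed under infinite almost-subsets and, for each partition of $\omega$ into finite intervals, contains the union of infinitely many of the intervals. The least number of groupwise dense families with empty intersection is $\mathfrak g$.

These three cardinals are regular and uncountable [Bl, MN]. We use the standard inequalities $\mathfrak p\le\mathfrak g$, $\mathfrak b\le\mathfrak{mcf}\le\mathfrak c$ and $\mathrm{cf}(\mathrm{Sym}(\omega))\le\mathfrak c$.

### Previous results

* In ZFC, $\mathfrak g\le\mathfrak{mcf}$ (Blass and Mildenberger [BM]), $\mathfrak g\le\mathrm{cf}(\mathrm{Sym}(\omega))$ (Brendle and Losada [BL]), and $\mathfrak g\le\mathfrak b^+$ (Shelah [Sh]).
* Sharp and Thomas [ST] proved the consistency of $\mathrm{cf}(\mathrm{Sym}(\omega))<\mathfrak b$.
* Mildenberger and Shelah [MS02] proved the consistency of $\mathfrak g=\aleph_1<\mathfrak b=\mathrm{cf}(\mathrm{Sym}(\omega))=\mathfrak c=\aleph_2$. In [MS11] they showed that $\mathfrak{mcf}$ and $\mathrm{cf}(\mathrm{Sym}(\omega))$ can exceed $\mathfrak b^+$.
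* Banakh, Repovš and Zdomskyy [BRZ] proved that $\mathrm{cf}(\mathrm{Sym}(\omega))\le\mathrm{cf}(\omega^\omega/\mathcal U)$ whenever $\mathcal U$ is not nearly coherent to a Q-point.
* Mildenberger and Shelah [MS21] showed that $\mathfrak{mcf}<\mathrm{cf}(\mathrm{Sym}(\omega))$ and $\mathfrak b=\mathrm{cf}(\mathrm{Sym}(\omega))<\mathfrak{mcf}$ are each consistent. To my knowledge, the first has been obtained only with the values $\aleph_1<\aleph_2$.

### New results

**Theorem 1.** *Assume GCH. Let $\theta,\kappa,\lambda$ be uncountable regular cardinals with $\theta\le\kappa$ and $\theta\le\lambda$. In some cofinality-preserving forcing extension,*
$$\mathfrak p=\mathfrak g=\theta,\qquad \mathfrak b=\mathfrak{mcf}=\kappa,\qquad \mathrm{cf}(\mathrm{Sym}(\omega))=\lambda,\qquad \mathfrak c=\max(\kappa,\lambda).$$

By [BM] and [BL], the hypotheses on $\theta,\kappa,\lambda$ are necessary. The theorem of [MS02] is the case $(\aleph_1,\aleph_2,\aleph_2)$. The following instances all appear to be new.

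1. $\mathfrak g=\aleph_1$, while $\mathfrak b=\mathrm{cf}(\mathrm{Sym}(\omega))$ is arbitrarily large.
2. $\mathfrak g=\mathfrak{mcf}=\aleph_1$, while $\mathrm{cf}(\mathrm{Sym}(\omega))$ is arbitrarily large.
3. $\mathfrak g<\mathfrak b=\mathfrak{mcf}<\mathrm{cf}(\mathrm{Sym}(\omega))$, with arbitrary gaps.
4. $\mathfrak g<\mathrm{cf}(\mathrm{Sym}(\omega))<\mathfrak b=\mathfrak{mcf}$, with arbitrary gaps.

We do not treat constellations with $\mathfrak b<\mathfrak{mcf}$.

Our second result is a bound that, unlike the one in [BRZ], holds for every ultrafilter.

**Theorem 2 (ZFC).** *Let $\kappa=\mathrm{cf}(\omega^\omega/\mathcal U)$ for a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Then $\mathrm{cf}(\mathrm{Sym}(\omega))$ is at most the least size of a base of the club filter on $\kappa$. In particular, $\mathrm{cf}(\mathrm{Sym}(\omega))\le2^{\mathfrak{mcf}}$.*

In a ccc extension every club of $\kappa$ contains a ground model club. Hence $\mathrm{cf}(\mathrm{Sym}(\omega))\le\mathfrak{mcf}^+$ in every ccc extension of a model of GCH. This explains why the proof of Theorem 1 uses clubs and a preparatory forcing.

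### Method

We use a finite support iteration. Each stage adds functions called *keys* and *tables*, arranged so that applying a table to a key returns a prescribed earlier real. This destroys short chains of subgroups. The prescription is homogeneous, which gives the iteration enough automorphisms to keep $\mathfrak g$ small. Conditions may also postpone computing entries of a table, and this keeps $\mathfrak{mcf}$ small.

Several ideas are borrowed. Groupwise dense families built from Cohen-generic unions of intervals come from [MS02], as does the strategy of destroying a chain by one generic element. Preserving a splitting property by automorphisms, and forcing with all variants of a small poset to retain symmetry, appear in [GKMS]. Making generic functions cofinal in an ultrapower follows Canjar [Ca]. Lemma 3 uses Bennett's trick from reversible computation [Ben].

## 2. Two arguments in ZFC

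**Proof of Theorem 2.** Let $(a_\alpha)_{\alpha<\kappa}$ be increasing and cofinal in $L=\omega^\omega/\mathcal U$, and put
$$I_\alpha=\{x\in L: x<a_\beta\text{ for some }\beta<\alpha\}.$$
The group $\mathrm{Sym}(\omega)$ acts on $L$ by $\rho\cdot[f]=[\rho\circ f]$. If $x\le[g]$, then $\rho\cdot x\le[n\mapsto\max_{k\le g(n)}\rho(k)]$. So $\rho$ and $\rho^{-1}$ map bounded sets to bounded sets, and $\rho\cdot I_\alpha=I_\alpha$ for club many $\alpha$.

For a club $C\subseteq\kappa$ consider the subgroup
$$H_C=\{\rho:\rho\cdot I_\alpha=I_\alpha\text{ for all }\alpha\in C\}.$$
As $C$ runs through a base of the club filter, these subgroups cover $\mathrm{Sym}(\omega)$.

Each $H_C$ is proper. Indeed, choose $\alpha\in C$ with $[\mathrm{id}]\in I_\alpha$, write $a_\alpha=[g]$, and take a coinfinite $X\in\mathcal U$. Some permutation $\rho$ satisfies $\rho(n)\ge g(n)$ for all $n\in X$, and then $\rho\cdot[\mathrm{id}]\notin I_\alpha$.

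Since $H_C\cup H_D\subseteq H_{C\cap D}$, finitely many of these subgroups never generate $\mathrm{Sym}(\omega)$. Take a generating family of them of least cardinality $\delta$, and enumerate it in order type $\delta$. Its proper initial segments generate a chain of proper subgroups, whose union is $\mathrm{Sym}(\omega)$ because $\delta$ is infinite. Thus $\mathrm{cf}(\mathrm{Sym}(\omega))\le\delta$. ∎

We use the following result of Macpherson and Neumann [MN, Lemma 2.4]; see also [Ber, Lemma 3].

> Let $\Omega$ be countably infinite, let $\Delta\subseteq\Omega$ be infinite and coinfinite, and let $K\le\mathrm{Sym}(\Omega)$. If every permutation of $\Delta$ extends to an element of $K$, then $\mathrm{Sym}(\Omega)$ is generated by $K$ and one further element.

Fix a pairing bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$.

**Lemma 3.** *Let $\mu=\mathrm{cf}(\mathrm{Sym}(\omega))$. The monoid $(\omega^\omega,\circ)$ is the union of an increasing chain $(M_i)_{i<\mu}$ of proper submonoids.*

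*Proof.* Let $\Omega$ be a countable set containing $\omega^3$ with infinite complement. Write $\mathrm{Sym}(\Omega)$ as the union of an increasing chain $(K_i)_{i<\mu}$ of proper subgroups.

Say that $K_i$ *realizes* a partial injection from $\omega^3$ to $\omega^3$ if some element of $K_i$ extends it. Every such injection is realized by some $K_i$. The injections realized by a given $K_i$ are closed under composition and inversion.

For $f\in\omega^\omega$ define $t_f(x,0,z)=(x,f(x),z)$. After discarding an initial segment of the chain, we may assume that $K_0$ realizes $t_{\mathrm{id}}$ and the four maps
$$u_1(x,y,z)=(y,0,\langle x,z\rangle),\qquad u_2(y,w,\langle x,z\rangle)=(x,y,\langle w,z\rangle),$$
$$u_3(x,0,\langle w,z\rangle)=(x,w,z),\qquad u_4(x,y,z)=(y,x,z).$$
Let $M_i=\{f:K_i\text{ realizes }t_f\}$. These sets increase and cover $\omega^\omega$. They are monoids because
$$t_{g\circ f}=u_3\circ t_f^{-1}\circ u_2\circ t_g\circ u_1\circ t_f .$$

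Suppose $M_i=\omega^\omega$. For each permutation $f$ of $\omega$, the map $(t_{f^{-1}})^{-1}\circ u_4\circ t_f$ sends $(x,0,0)$ to $(f(x),0,0)$. So $K_i$ realizes every permutation of $\omega\times\{0\}\times\{0\}$. By the quoted result some $K_j$ equals $\mathrm{Sym}(\Omega)$, a contradiction. ∎

## 3. The forcing

Put $\nu=\min(\kappa,\lambda)$ and $\chi=\max(\kappa,\lambda)$. We distinguish **Case I**, where $\lambda\le\kappa$, from **Case II**, where $\kappa<\lambda$. Stronger conditions are smaller.

### 3.1. The ground model and labels

We work in a model $V$ satisfying the following.

* **(H1)** $\chi^{<\chi}=\chi$.
* **(H2)** In Case II, for every family $\mathcal D$ of fewer than $\lambda$ clubs of $\kappa$, there is a club $C$ such that $C\setminus D$ is bounded for all $D\in\mathcal D$.

In Case I, GCH suffices. In Case II, first iterate Hechler forcing at $\kappa$ for $\lambda$ steps with supports of size $<\kappa$. This forcing is $<\kappa$-closed and $\kappa^+$-cc, and it makes the bounding number of $\kappa^\kappa$ equal to $\lambda$ [CS, §3]. It has a dense subset of size $\lambda$, so counting names gives (H1). For (H2), take a function eventually dominating each map $\beta\mapsto\min(D\setminus(\beta+1))$, $D\in\mathcal D$, and let $C$ be the club of limit ordinals closed under it.

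A *tail* is a set $\nu\setminus\beta$ with $\beta<\nu$. The set $\mathcal C$ of *labels* consists of all tails in Case I, and of all clubs of $\kappa$ in Case II. In both cases $|\mathcal C|\le\chi$, and $\mathcal C$ is closed under intersections of fewer than $\nu$ members. The empty intersection is $\nu$.

### 3.2. Names and coordinates

By recursion we define pairwise disjoint sets $T_\xi$ ($\xi<\chi$) of *coordinates of level $\xi$*, and a finite support iteration $(P_\xi)_{\xi\le\chi}$ with $|P_\xi|\le\chi$. Each coordinate $x$ has a label $C_x\in\mathcal C$. Each condition $p$ has a countable set $\mathrm{supp}(p)$ of coordinates, its *support*, defined in §3.3.

Suppose $P_\xi$ is given. Let $N_\xi$ be the set of all $\omega$-sequences $f$ whose $n$th term is a map from a countable maximal antichain of $P_\xi$ to $\omega$. We regard $f$ as a name for an element of $\omega^\omega$, with the $n$th antichain deciding $f(n)$. Let $\mathrm{supp}(f)$ be the union of the supports of the conditions in these antichains, and put
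$$C(f)=\bigcap\{C_x:x\in\mathrm{supp}(f)\}\in\mathcal C.$$
By (H1), $|N_\xi|\le\chi$. The zero function has a name with empty support.

The set $T_\xi$ has coordinates of five kinds.

**Cohen coordinates.** There is one with label $C$ for each $C\in\mathcal C$.

**Hechler coordinates.** There is one, $x$, with label $C$ for each $C\in\mathcal C$. Put
$$\mathcal F_x=N_\xi\ \text{ in Case I},\qquad \mathcal F_x=\{f\in N_\xi:C(f)\supseteq C\}\ \text{ in Case II}.$$

**Mathias coordinates.** Suppose $\mathcal F\subseteq N_\xi$ has size $<\theta$, and $P_\xi$ forces that all finite intersections of the sets $\{a:f(a)>0\}$, $f\in\mathcal F$, are infinite. For each such $\mathcal F$ and each $k\in\mathbb Z$ there is a coordinate $x=m_{\xi,\mathcal F,k}$. Put $\mathcal F_x=\mathcal F$ and $C_x=\bigcap_{f\in\mathcal F}C(f)$.

**Keys and tables.** There are a set $E_\xi$ of $\chi$ keys and a set $\Pi_\xi$ of $\chi$ tables. The label of a key is always a tail. To each pair $(\pi,e)\in\Pi_\xi\times E_\xi$ we assign a name $\sigma_{\pi,e}\in N_\xi$ with
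$$C(\sigma_{\pi,e})\supseteq C_\pi\cap C_e. \tag{1}$$
We require two extension properties.

* **(E1)** Suppose $A\subseteq E_\xi$, $|A|<\chi$, $C\in\mathcal C$, and $t:A\to N_\xi$ satisfies $C(t(e))\supseteq C\cap C_e$ for all $e\in A$. Then $\chi$ many tables $\pi$ have label $C$ and satisfy $\sigma_{\pi,e}=t(e)$ for all $e\in A$.
* **(E2)** Suppose $A\subseteq\Pi_\xi$, $|A|<\chi$, $C$ is a tail, and $t:A\to N_\xi$ satisfies $C(t(\pi))\supseteq C_\pi\cap C$ for all $\pi\in A$. Then $\chi$ many keys $e$ have label $C$ and satisfy $\sigma_{\pi,e}=t(\pi)$ for all $\pi\in A$.

To obtain this structure, index both keys and tables by $\chi$. By (H1) we can list all potential requests $(A,C,t)$ of both types in length $\chi$, each $\chi$ times. At step $i$ introduce the $i$th key and the $i$th table. If the $i$th request mentions only earlier indices and satisfies the condition on labels, use the new table or key to meet it. Give any unspecified label the value $\nu$, and let any unspecified $\sigma_{\pi,e}$ between points introduced so far be the zero name. Since $\chi$ is regular, (E1) and (E2) hold at the end.

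By (H1), $|T_\xi|=\chi$.

### 3.3. Conditions

Let $Q_\xi\in V$ be the set of finite partial functions $u$ on $T_\xi$ whose values are as follows.

* At a Cohen coordinate $x$, a *stem* $s_x^u\in2^{<\omega}$.
* At a Hechler or Mathias coordinate $x$, a stem $s_x^u\in\omega^{<\omega}$ and a finite set $F_x^u\subseteq\mathcal F_x$ of *side names*.
* At a key $e$, a stem $s_e^u\in\omega^{<\omega}$.
* At a table $\pi$, a stem $s_\pi^u$ that is a finite partial function from $\omega\times\omega$ to the disjoint union of $\omega$ and $E_\xi\cap\mathrm{dom}(u)$.

An entry $s^u_\pi(n,a)=e\in E_\xi$ is a *pointer to $e$*. It stands for the integer $\sigma_{\pi,e}(n)$, which need not have been decided yet.

The order on $Q_\xi$ is defined in the extension by $P_\xi$. There let $\bar s_x^u$ be the stem with each pointer replaced by the integer it stands for. At a Hechler coordinate, $f$ *allows $a$ at $n$* if $a\ge f(n)$. At a Mathias coordinate, $f$ allows $a$ at $n$ if $a\ge n$ and $f(a)>0$.

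Put $v\le u$ if $\mathrm{dom}(v)\supseteq\mathrm{dom}(u)$ and the following hold for every $x\in\mathrm{dom}(u)$.

* **(O1)** $\bar s_x^v\supseteq\bar s_x^u$, and $F_x^v\supseteq F_x^u$ where applicable.
* **(O2)** If $x$ is a Hechler or Mathias coordinate and $|s_x^u|\le n<|s_x^v|$, then every $f\in F_x^u$ allows $s_x^v(n)$ at $n$.
* **(O3)** If $x=e$ is a key, $|s_e^u|\le n<|s_e^v|$ and $a=s_e^v(n)$, then:
  * (a) for every table $\pi\in\mathrm{dom}(u)$, the value $\bar s_\pi^v(n,a)$ is defined and equals $\sigma_{\pi,e}(n)$;
  * (b) for every key $e'\in\mathrm{dom}(u)\setminus\{e\}$, the value $s_{e'}^v(n)$ is undefined or different from $a$.

This is a preorder. Only the transitivity of (O3b) needs comment. Let $w\le v\le u$, let $e,e'\in\mathrm{dom}(u)$ be distinct keys, and let $n\ge|s_e^u|$ be in the domain of both $s_e^w$ and $s_{e'}^w$. If both values are already defined in $v$, they differ because $v\le u$. Otherwise apply (O3b) for $w\le v$ to a key whose value at $n$ is not defined in $v$.

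The forcing $P_\xi$ consists of the finite partial functions $p$ on $\bigcup_{\eta<\xi}T_\eta$ such that $p[\eta]:=p{\restriction}T_\eta$ belongs to $Q_\eta$ for all $\eta<\xi$. Write $p{\restriction}\eta$ for the restriction of $p$ to the levels below $\eta$. The order is
$$q\le p\iff q{\restriction}\eta\Vdash q[\eta]\le p[\eta]\ \text{ for all }\eta<\xi.$$
This is the usual dense part of the finite support iteration of the $Q_\eta$. Finally, $\mathrm{supp}(p)$ is the union of $\mathrm{dom}(p)$ and the supports of all side names in $p$. This completes the recursion.

Put $P=P_\chi$, $T=\bigcup_{\xi<\chi}T_\xi$ and $N=\bigcup_{\xi<\chi}N_\xi$. The sets $N_\xi$ increase with $\xi$.

### 3.4. Basic properties

**Lemma 4.** *Pointer-free conditions are dense in each $P_\xi$. Two conditions with the same stems on their common domain are compatible. Consequently each $P_\xi$ is ccc.*

*Proof.* The first assertion is proved by induction, and the limit step is trivial. Given $p\in P_{\xi+1}$, extend $p{\restriction}\xi$ to a pointer-free condition deciding the integers for which the pointers in $p[\xi]$ stand. Then replace those pointers by the integers.

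For the second assertion, take the union of the domains, keep the stems, and take unions of the sets of side names. No stem grows, so (O2) and (O3) are vacuous.

There are only countably many pointer-free stems, so the $\Delta$-system lemma gives the ccc. ∎

Thus $P$ preserves cofinalities, every element of $\omega^\omega$ in the extension has a name in $N$, and $P$ forces $\mathfrak c\le\chi$.

**Advancing a key.** Let $e\in\mathrm{dom}(p)$ be a key of level $\xi$ whose stem has length $n$. For any sufficiently large $a$, we may append $a$ to the stem of $e$ and put a pointer to $e$ in the cell $(n,a)$ of every table in $\mathrm{dom}(p[\xi])$. The result extends $p$. This operation changes no other key and no other level.

Let $G$ be $P$-generic. For each coordinate $x$, let $r_x$ be the union of the evaluated stems at $x$ of the conditions in $G$. Any coordinate, side name or Cohen digit can be added to a condition, and any empty cell of a table can be filled. Keys can be advanced. Hechler and Mathias stems can be lengthened after deciding an allowed value at lower levels. By density, $r_x$ is therefore total, on $\omega\times\omega$ for tables and on $\omega$ otherwise, and the following hold.

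* **(G1)** If $c$ is a Cohen coordinate, then $r_c(n)=1$ for infinitely many $n$.
* **(G2)** If $x$ is a Hechler or Mathias coordinate and $f\in\mathcal F_x$, then $f[G]$ allows $r_x(n)$ at $n$ for almost all $n$.
* **(G3)** If $\pi\in\Pi_\xi$ and $e\in E_\xi$, then $r_\pi(n,r_e(n))=\sigma_{\pi,e}[G](n)$ for almost all $n$.

## 4. The lower bounds

Every sequence of fewer than $\chi$ elements of $\omega^\omega$ in $V[G]$ is the evaluation of a sequence of names from $N$ that lies in $V$. Since $\chi$ is regular, all these names belong to one $N_\xi$.

**Proposition 5.** *In $V[G]$, $\mathfrak p\ge\theta$ and $\mathfrak b\ge\kappa$.*

*Proof.* Consider fewer than $\theta$ subsets of $\omega$ whose finite intersections are infinite. Choose names for their characteristic functions so that the empty condition forces this property. They form a set $\mathcal F\subseteq N_\xi$ for some $\xi$. By (G2), the range of the generic function at $m_{\xi,\mathcal F,0}$ is an infinite pseudo-intersection.

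Any set of fewer than $\kappa$ names in $N_\xi$ is contained in $\mathcal F_x$ for some Hechler coordinate $x\in T_\xi$. In Case II, take the coordinate whose label is the intersection of the corresponding clubs $C(f)$. By (G2), $r_x$ eventually dominates the evaluations of these names. ∎

**Proposition 6.** *In $V[G]$, $\mathrm{cf}(\mathrm{Sym}(\omega))\ge\lambda$.*

*Proof.* Suppose not. By Lemma 3, $\omega^\omega$ is the union of an increasing chain $(M_i)_{i<\mu}$ of proper submonoids, where $\mu<\lambda$ is regular and uncountable. Choose in $V$ a sequence $(f_i)_{i<\mu}$ of names in some $N_\xi$ with
$$f_i[G]\notin M_i\qquad(i<\mu).$$
This property persists on passing to a subsequence of length $\mu$ of the names.

*Claim.* After passing to such a subsequence in $V$, there are keys $e_i\in E_\xi$ ($i<\mu$) with the following property. For every $h:\mu\to\mu$ in $V$, some table $\pi\in\Pi_\xi$ satisfies $\sigma_{\pi,e_i}=f_{h(i)}$ for all $i<\mu$.

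If $\mu<\nu$, there is a label $C$ contained in every $C(f_i)$. If $\mu>\nu$, we are in Case II, and (H2) gives a club $D$ and ordinals $\beta_i<\kappa$ with $D\setminus\beta_i\subseteq C(f_i)$. On a subsequence of length $\mu$ the $\beta_i$ are constant, so again one label $C$ is contained in every $C(f_i)$. In both situations take any distinct keys $e_i$ and apply (E1) with $C$.

If $\mu=\nu$, we are in Case II and $\mu=\kappa$. By (E2), choose $e_i$ with label $\kappa\setminus(i+1)$. Given $h$, let $C$ be the diagonal intersection
$$C=\{\alpha<\kappa:\alpha\in C(f_{h(i)})\text{ for all }i<\alpha\}.$$
Then $C\cap C_{e_i}\subseteq C(f_{h(i)})$ for all $i$, so (E1) applies. This proves the claim.

In $V[G]$ put $\hat e_i(n)=\langle n,r_{e_i}(n)\rangle$. By the ccc, every function from $\mu$ to $\mu$ in $V[G]$ is pointwise bounded by one in $V$. So there is $h\in V$ with
$$h(i)\ge i\quad\text{and}\quad\hat e_i\in M_{h(i)}\qquad(i<\mu).$$
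Take $\pi$ for this $h$, and put $\hat\pi(\langle n,a\rangle)=r_\pi(n,a)$. Choose $i<\mu$ such that $M_i$ contains all the countably many finite modifications of $\hat\pi$.

By (G3), $\hat\pi\circ\hat e_i$ and $f_{h(i)}[G]$ agree almost everywhere. As $\hat e_i$ is injective, $f_{h(i)}[G]=\tau\circ\hat e_i$ for a finite modification $\tau$ of $\hat\pi$. Hence $f_{h(i)}[G]\in M_{h(i)}$, a contradiction. ∎

## 5. The upper bounds for $\mathfrak g$ and $\mathrm{cf}(\mathrm{Sym}(\omega))$

Call $S\subseteq T$ *closed* if

* $\mathrm{supp}(f)\subseteq S$ whenever $x\in S$ is a Mathias coordinate and $f\in\mathcal F_x$, and
* $\mathrm{supp}(\sigma_{\pi,e})\subseteq S$ whenever $\pi,e\in S$ are a table and a key of the same level.

No requirement is imposed at Hechler coordinates. Since $\theta$ is regular and uncountable, the least closed superset of a countable set has size $<\theta$.

For $\alpha<\nu$ put
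$$T^\alpha=\{x\in T:\alpha\in C_x\}.$$
Thus $\mathrm{supp}(f)\subseteq T^\alpha$ if and only if $\alpha\in C(f)$. By (1) and the choice of the Mathias labels, $T^\alpha$ is closed.

**Lemma 7.** *Let $S$ be closed with $|S|<\theta$, and let $c\notin S$ be a Cohen coordinate of level $\zeta$. Let $p$ be pointer-free with $c\in\mathrm{dom}(p)$, and put $n_0=|s_c^p|$. There is an automorphism $\varphi$ of $P$ such that:*

1. *$\varphi$ fixes every name in $N_\zeta$ and every name in $N$ with support in $S$;*
2. *it is forced that $\varphi(\dot r_c)(n)=1-\dot r_c(n)$ for all $n\ge n_0$;*
3. *$\varphi(p)$ is compatible with $p$.*

*Proof.* We recursively define permutations of the sets $T_\xi$ and coherent automorphisms of the $P_\xi$, all denoted $\varphi$. The permutations will preserve kinds and labels, fix $S$ pointwise, and satisfy
$$\mathcal F_{\varphi(x)}=\varphi[\mathcal F_x],\qquad \sigma_{\varphi(\pi),\varphi(e)}=\varphi(\sigma_{\pi,e}), \tag{2}$$
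$$\text{for each }x\in\mathrm{dom}(p),\ \text{ either }\varphi(x)=x\text{ or }\varphi(x)\notin\mathrm{dom}(p). \tag{3}$$
The automorphisms will satisfy $\mathrm{supp}(\varphi(q))=\varphi[\mathrm{supp}(q)]$ and fix every condition with support in $S$.

Suppose $\varphi$ is defined on $P_\xi$. It then permutes $N_\xi$, preserves $C(f)$, and fixes every name with support in $S$. For $\xi\le\zeta$ the automorphism of $P_\xi$ will be the identity, and we take the identity on $T_\xi$. For $\xi>\zeta$ we define $\varphi$ on $T_\xi$ as follows.

*Cohen and Hechler coordinates* are fixed. For Hechler coordinates, (2) holds because $\varphi$ preserves $C(f)$.

*Mathias coordinates.* Choose a positive integer $K$ larger than all differences between the integer indices of Mathias coordinates in $\mathrm{dom}(p)$. Fix $m_{\xi,\mathcal F,k}$ if $\varphi[\mathcal F]=\mathcal F$. Otherwise send it to $m_{\xi,\varphi[\mathcal F],k+K}$. This is a label-preserving permutation satisfying (2) and (3). It fixes the coordinates in $S$, because $S$ is closed.

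*Keys and tables.* Consider partial injections $\psi$ of $E_\xi\cup\Pi_\xi$, of size $<\chi$, that preserve kinds and labels and satisfy $\sigma_{\psi(\pi),\psi(e)}=\varphi(\sigma_{\pi,e})$ on their domains. Since $S$ is closed, the identity on $S\cap(E_\xi\cup\Pi_\xi)$ is such a map.

Any new point can be added to the domain of such a map, with $\chi$ choices for its image. For a table $\pi$ this follows from (E1), because for each key $e\in\mathrm{dom}(\psi)$,
$$C(\varphi(\sigma_{\pi,e}))=C(\sigma_{\pi,e})\supseteq C_\pi\cap C_{\psi(e)}.$$
For a key it follows from (E2) in the same way. Using $\varphi^{-1}$, any new point can also be added to the range.

Start with the identity on $S\cap(E_\xi\cup\Pi_\xi)$. Send the finitely many remaining keys and tables of $\mathrm{dom}(p[\xi])$ outside $\mathrm{dom}(p)$. Then complete the map to a permutation by a back-and-forth construction of length $\chi$.

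Having defined $\varphi$ on $T_\xi$, for any $\xi$, we define it on $Q_\xi$. Move the entry at $x$ to $\varphi(x)$, and apply $\varphi$ to side names and to targets of pointers. At the single coordinate $c$, also flip all digits of the stem in positions $\ge n_0$. This is a bijection of $Q_\xi$.

If $H$ is $P_\xi$-generic, then $\varphi(f)[\varphi[H]]=f[H]$ for all $f\in N_\xi$. By (2) and inspection of (O1)–(O3), $v\le u$ holds as evaluated by $H$ if and only if $\varphi(v)\le\varphi(u)$ holds as evaluated by $\varphi[H]$. We therefore obtain an automorphism of $P_{\xi+1}$. It acts on supports as required, and it fixes conditions supported in $S$ because $c\notin S$. At limits take unions.

Assertions 1 and 2 hold by construction. By (3), every coordinate in $\mathrm{dom}(p)\cap\mathrm{dom}(\varphi(p))$ is fixed. The two conditions have the same stems there, since $p$ has no pointers and its stem at $c$ has length $n_0$. Lemma 4 gives assertion 3. ∎

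**Proposition 8.** *In $V[G]$, $\mathfrak g\le\theta$.*

*Proof.* For $f\in N$ let $(I^f_n)_{n<\omega}$ name the partition of $\omega$ into consecutive intervals with $|I_n^f|=f(n)+1$. Every interval partition in $V[G]$ arises in this way.

In $V$ choose pairwise distinct Cohen coordinates $c(f,\gamma)$, for $(f,\gamma)\in N\times\theta$, such that $f\in N_\zeta$ when $\zeta$ is the level of $c(f,\gamma)$. This is possible since $|N\times\theta|\le\chi$. Let $A_{f,\gamma}$ name the set
$$\bigcup\{I_n^f:r_{c(f,\gamma)}(n)=1\},$$
and in $V[G]$ put
$$\mathcal G_\gamma=\{X\in[\omega]^\omega:X\subseteq^*A_{f,\gamma}[G]\text{ for some }f\in N\}.$$
By (G1), each $\mathcal G_\gamma$ is groupwise dense.

Let $X\in[\omega]^\omega$. Choose $g\in N$ such that the name $\dot X=\{a:g(a)>0\}$ evaluates to $X$. In $V$ take a closed $S\supseteq\mathrm{supp}(g)$ of size $<\theta$, and choose $\gamma<\theta$ such that no $c(f,\gamma)$ belongs to $S$. We show that $X\notin\mathcal G_\gamma$.

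Otherwise, for some $f$, some condition $p$ forces that $\dot X$ is infinite and $\dot X\subseteq^*A_{f,\gamma}$. We may assume that $p$ is pointer-free and that $c=c(f,\gamma)\in\mathrm{dom}(p)$. The automorphism $\varphi$ from Lemma 7 fixes both $g$ and $f$. Hence $\varphi(p)$ forces $\dot X\subseteq^*\varphi(A_{f,\gamma})$, and $\varphi(A_{f,\gamma})$ is forced to be almost disjoint from $A_{f,\gamma}$. This contradicts the compatibility of $p$ and $\varphi(p)$.

Thus $\bigcap_{\gamma<\theta}\mathcal G_\gamma=\emptyset$. ∎

**Proposition 9.** *In $V[G]$, $\mathrm{cf}(\mathrm{Sym}(\omega))\le\lambda$.*

*Proof.* In Case II this follows from $\mathfrak c\le\lambda$.

In Case I, for $\alpha<\lambda$ let $K_\alpha$ be the group generated by all permutations of the form $f[G]$ with $f\in N$ and $\alpha\in C(f)$. Labels are tails of $\lambda$, so these groups increase and cover $\mathrm{Sym}(\omega)$. We show that each $K_\alpha$ is proper.

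Take a Cohen coordinate $c$ with label $\lambda\setminus(\alpha+1)$. Let $\dot\rho$ name the permutation that exchanges $2n$ and $2n+1$ when $r_c(n)=1$, and fixes them otherwise. Suppose $\dot\rho[G]\in K_\alpha$. Then some pointer-free $p$ with $c\in\mathrm{dom}(p)$ forces $\dot\rho=w(f_1,\dots,f_k)$, where $w$ is a group word and each $f_j$ has support in $T^\alpha$.

The least closed set $S$ containing these supports has size $<\theta$ and lies inside $T^\alpha$, so $c\notin S$. Apply Lemma 7. A common extension of $p$ and $\varphi(p)$ forces $\dot\rho=\varphi(\dot\rho)$, contrary to assertion 2 of that lemma. ∎

## 6. The upper bound for $\mathfrak{mcf}$

In Case I we have $\mathfrak{mcf}\le\mathfrak c\le\kappa$. **Throughout this section assume Case II.**

Fix $\alpha<\kappa$. Call the coordinates in $T^\alpha$ *inner* and all others *outer*. Put
$$P^\alpha=\{p\in P:\mathrm{supp}(p)\subseteq T^\alpha\}.$$

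A condition is *$\alpha$-clean* if all its pointers point to inner keys. Since the labels of keys are tails, an $\alpha$-clean condition is $\beta$-clean for every $\beta\in[\alpha,\kappa)$.

If $p$ is $\alpha$-clean, then $p^\alpha:=p{\restriction}T^\alpha$ is a condition. Moreover $p^\alpha\in P^\alpha$, because in Case II every side name at an inner coordinate has inner support.

An $\alpha$-clean condition $p$ is *$\alpha$-ready* if there is $\ell<\omega$ such that

* all inner keys in $\mathrm{dom}(p)$ have stems of length $\ell$,
* all outer keys in $\mathrm{dom}(p)$ have stems of length at most $\ell$, and
* all table stems in $p$ have domain contained in $\ell\times\omega$.

Every $\alpha$-clean condition can be made $\alpha$-ready by choosing $\ell$ large and advancing only inner keys. By Lemma 4, the $\alpha$-ready conditions are therefore dense in each $P_\xi$.

**Lemma 10.** *Let $p\in P_\xi$ be $\alpha$-ready, and let $r\in P_\xi\cap P^\alpha$ with $r\le p^\alpha$. Then $p$ and $r$ have an $\alpha$-clean common extension $q\in P_\xi$ that agrees with $p$ at all outer keys of $\mathrm{dom}(p)$.*

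*Proof.* Let $\ell$ witness that $p$ is $\alpha$-ready. Let $q$ agree with $r$ on $\mathrm{dom}(r)$ and with $p$ on the outer coordinates of $\mathrm{dom}(p)$, with the following additions. Whenever $\pi\in\mathrm{dom}(p)$ is an outer table, $e\in\mathrm{dom}(p)$ is an inner key of the same level, and $\ell\le n<|s_e^r|$, put a pointer to $e$ in the cell $(n,s_e^r(n))$ of $\pi$.

These cells were empty because $n\ge\ell$. Different keys use different cells, by (O3b) for $r\le p^\alpha$. So $q$ is a condition, and it is $\alpha$-clean. It extends $r$, since it agrees with $r$ on $\mathrm{dom}(r)$.

Fix a level $\eta$. Then $q{\restriction}\eta\le r{\restriction}\eta$ forces $r[\eta]\le p^\alpha[\eta]$. This gives all requirements for $q[\eta]\le p[\eta]$ that involve only inner coordinates. We check the others.

* At outer coordinates (O1) holds. Only tables among them have changed, so outer coordinates create no obligations under (O2) or (O3).
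* For an inner key and an outer table, (O3a) holds because of the added pointers.
* For an inner key and an outer key, (O3b) holds because the outer stem is undefined from $\ell$ on.

Hence $q\le p$. ∎

**Lemma 11.** *If $p\in P_\xi$ is $\alpha$-ready, $a\in P_\xi\cap P^\alpha$ and $p\le a$, then $p^\alpha\le a$.*

*Proof.* We use induction on $\xi$. The cases of $0$ and of limits are trivial, so let $p,a\in P_{\xi+1}$. By induction, $p^\alpha{\restriction}\xi\le a{\restriction}\xi$. It remains to show that $p^\alpha{\restriction}\xi$ forces the statement
$$\Phi:\qquad p^\alpha[\xi]\le a[\xi].$$

The clauses for extending $a[\xi]$ concern only the entries at coordinates of $a[\xi]$, all of which are inner. Thus $p{\restriction}\xi$ forces $\Phi$.

The truth of $\Phi$ is determined by finitely many values $f(n)$. Here $f$ is either a side name of $a[\xi]$ or a name $\sigma_{\pi,e}$ with $\pi$ and $e$ inner. All these names have inner support, by (1) and since $a\in P^\alpha$.

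Suppose some $w\le p^\alpha{\restriction}\xi$ in $P_\xi$ forces $\neg\Phi$. We may assume that $w$ is $\alpha$-ready and extends members $b_1,\dots,b_k\in P^\alpha$ of the antichains deciding those finitely many values. By induction, $w^\alpha$ extends $p^\alpha{\restriction}\xi$ and every $b_j$. Hence $w^\alpha$ forces $\neg\Phi$. But $w^\alpha$ is compatible with $p{\restriction}\xi$ by Lemma 10, a contradiction. ∎

**Lemma 12.** *Let $p$ be $\alpha$-clean, let $f\in N$ with $\alpha\in C(f)$, and let $n<\omega$. There is an $\alpha$-clean $q\le p$ that decides $f(n)$ and agrees with $p$ at all outer keys of $\mathrm{dom}(p)$.*

*Proof.* By advancing inner keys, assume that $p$ is $\alpha$-ready. The condition $p^\alpha$ is compatible with some member $a$ of the $n$th antichain of $f$, and $a\in P^\alpha$. Let $w$ be an $\alpha$-ready common extension. By Lemma 11, $w^\alpha\le p^\alpha$ and $w^\alpha\le a$. Apply Lemma 10 with $r=w^\alpha$. ∎

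We now let $\alpha$ vary.

**Proposition 13.** *In $V[G]$, $\mathfrak{mcf}\le\kappa$.*

*Proof.* For each $\alpha<\kappa$ fix a key $e_\alpha\in E_0$ with label $\kappa\setminus(\alpha+1)$. Thus $e_\alpha\in T^\beta$ exactly when $\beta>\alpha$. For $f\in N$ put $\alpha(f)=\min C(f)$ and
$$X_f=\{n:f[G](n)<r_{e_{\alpha(f)}}(n)\}.$$
We show that every finite intersection of the sets $X_f$ is infinite.

Let $F\subseteq N$ be finite, let $p\in P$, and let $n_0<\omega$. List the distinct values $\alpha(f)$, $f\in F$, as $\alpha_1<\dots<\alpha_k$. Extend $p$ to a pointer-free $p_0$ whose domain contains $e_{\alpha_1},\dots,e_{\alpha_k}$. Choose $n\ge n_0$ at least as large as the lengths of their stems.

We construct $p_0\ge p_1\ge\dots\ge p_k$. Before step $i$, the condition $p_{i-1}$ is $\alpha_i$-clean, and the stems of the keys $e_{\alpha_j}$ with $j\ge i$ are as in $p_0$.

At step $i$, apply Lemma 12 finitely many times with $\alpha=\alpha_i$, to decide $f(n)$ for all $f\in F$ with $\alpha(f)=\alpha_i$. The keys $e_{\alpha_j}$ with $j\ge i$ are outer for $\alpha_i$, so their stems do not change. Now advance $e_{\alpha_i}$ until its stem has length $n+1$, choosing its value at $n$ above all the values just decided. Call the result $p_i$. Advancing added only pointers to $e_{\alpha_i}$, so $p_i$ is $\beta$-clean for every $\beta>\alpha_i$, and the construction continues.

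The condition $p_k$ forces $n\in\bigcap_{f\in F}X_f$. By density, this intersection is infinite.

In $V[G]$ take a nonprincipal ultrafilter $\mathcal U$ containing every $X_f$. Each element of $\omega^\omega$ has the form $f[G]$, and is therefore below some $r_{e_\alpha}$ modulo $\mathcal U$. Hence $\mathrm{cf}(\omega^\omega/\mathcal U)\le\kappa$. ∎

## 7. Proof of Theorem 1

Both the preparation in §3.1 and the ccc forcing $P$ preserve cofinalities. In $V[G]$ we have:

* $\theta\le\mathfrak p\le\mathfrak g\le\theta$, by Propositions 5 and 8;
* $\kappa\le\mathfrak b\le\mathfrak{mcf}\le\kappa$, by Proposition 5 and §6;
* $\mathrm{cf}(\mathrm{Sym}(\omega))=\lambda$, by Propositions 6 and 9.

The last two items give $\mathfrak c\ge\chi$, and $\mathfrak c\le\chi$ was shown in §3.4. ∎
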